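\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}

\newcommand{\E}{\mathbb{E}}
\newcommand{\pp}{\mathcal{P}}
\newcommand{\one}{{\bf 1}}
\newcommand{\rem}{{\rm rem}}
\newcommand{\cost}{{\rm cost}}
\newcommand{\gain}{{\rm gain}}
\DeclareMathOperator{\sgn}{sgn}

\title{Induced paths and the edit distance to a union of cliques}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
A graph is a disjoint union of cliques exactly when it has no induced path on
three vertices. Lu, Fan and Kang proved that an $n$-vertex graph at edit
distance $\delta n^2$ from this property has at least $\delta^2n^3$ such paths,
and that the bound is asymptotically sharp only when $1/(4\delta)$ is an
integer. They asked for the true minimum at the other values of $\delta$.

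This paper determines that minimum, and all asymptotically extremal graphs,
whenever $1/(4\delta)$ is within a small absolute constant of an integer. This
covers a fixed proportion of every interval between two consecutive known
values. For all remaining $\delta$, the amount by which the minimum exceeds
$\delta^2n^3$ is determined up to an absolute constant factor.
\end{abstract}
\maketitle

\section{Introduction}

The problem of editing a graph into a disjoint union of cliques goes back to
Zahn~\cite{Z} and, under the name of correlation clustering, to Bansal, Blum
and Chawla~\cite{BBC}. It is also one of the simplest nontrivial instances of
the induced removal lemma of Alon, Fischer, Krivelevich and
Szegedy~\cite{AFKS}, and so it is a natural place to ask for the exact
dependence in that lemma.

\subsection{The removal function}
A \textit{cluster graph} is a disjoint union of cliques. For a graph $G$, let
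$\tau(G)$ be the least number of edge additions and deletions that turn $G$
into a cluster graph, and let $P(G)$ be the number of induced three-vertex
paths in $G$. For $\delta\in(0,1/4]$, the \textit{removal function} is
$$ \rem(\delta)=\inf\left\{\liminf_{j\to\infty}\frac{P(G_j)}{n_j^3} :
   n_j=|V(G_j)|\to\infty,\ \frac{\tau(G_j)}{n_j^2}\to\delta\right\}. $$

Goldreich and Ron~\cite{GR} showed that $\rem(\delta)$ has order $\delta^2$,
and Xu and Zhou~\cite[Lemma 3.2]{XZ} gave the explicit bound
$\tau(G)^2\leq 9nP(G)$. The best constant is due to Lu, Fan and Kang.
Throughout, \textit{quasirandom} means quasirandom of density $1/2$ in the
sense of Chung, Graham and Wilson~\cite{CGW}.

\begin{thm}[{Lu-Fan-Kang~\cite[Theorems 1.1 and 1.3]{LFK}}]\label{thm:lfk}
Every $n$-vertex graph $G$ satisfies $\tau(G)^2\leq nP(G)$. If
$\tau(G)=(\delta+o(1))n^2$ for a fixed $\delta>0$, then equality holds
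asymptotically if and only if $\delta=1/(4k)$ for an integer $k$ and, apart
from $o(n^2)$ edges, $G$ is a disjoint union of $k$ quasirandom graphs of order
$(1/k+o(1))n$.
\end{thm}

Between these values there is a natural construction. For $u\in(0,1]$, let
$k=\lfloor 1/u\rfloor$, let $a\geq b\geq 0$ be the solution of
\begin{equation}\label{eq:ab}
   ka+b=1,\qquad ka^2+b^2=u,
\end{equation}
and put $\psi(u)=ka^3+b^3$. With high probability, the random graph $G(N,1/2)$
has $\tau=(1/4+o(1))N^2$ and $P=(1/16+o(1))N^3$. Both parameters are additive
over components. Taking $u=4\delta$, the disjoint union of $k$ random graphs of
order $an$ and one of order $bn$ therefore shows that
\begin{equation}\label{eq:upper}
   \delta^2\leq\rem(\delta)\leq\psi(4\delta)/16 .
\end{equation}
Lu, Fan and Kang~\cite[Problem 5.1]{LFK} ask whether this construction is
optimal. As they point out, the question parallels that of minimizing the
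number of triangles at a given edge density. There, Goodman's bound~\cite{Go}
is sharp only at the Tur\'an densities, Lov\'asz and Simonovits~\cite{LS}
solved the problem on a short interval next to each of them, and
Razborov~\cite{R} found the whole curve. For the removal function, we know of
no previous exact value other than those at $\delta=1/(4k)$.

\subsection{Main results}
Theorem~\ref{thm:main} says that a graph which comes close to the lower bound
in (\ref{eq:upper}) has at least as many induced paths as the construction.
It holds for every $n$ and has no error term.

\begin{thm}\label{thm:main}
There is an absolute constant $\kappa>0$ such that every $n$-vertex graph $G$
with $\tau(G)=\delta n^2>0$ satisfies
$$ P(G)\geq\min\left\{\frac{\psi(4\delta)}{16},\
   \delta^2+\kappa\delta^3\right\}n^3 . $$
\end{thm}

Let $\Delta(\delta)$ denote the distance from $1/(4\delta)$ to the nearest
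integer. Because $\kappa$ does not depend on $k$, we obtain the removal
function on a fixed proportion of every interval $[1/(4k+4),1/(4k)]$, at both
of its ends.

\begin{cor}\label{cor:main}
There is an absolute constant $\varepsilon>0$ for which the following hold.
\begin{enumerate}
   \item If $\Delta(\delta)\leq\varepsilon$, then
   $\rem(\delta)=\psi(4\delta)/16$. In particular,
   $\rem(\delta)=(12\delta-1)/32$ for all $\delta\leq1/4$ close enough to
   $1/4$.
   \item For every $\delta\in(0,1/4]$,
   $$ \varepsilon\,\Delta(\delta)\,\delta^3\leq\rem(\delta)-\delta^2
      \leq 16\,\Delta(\delta)\,\delta^3 . $$
\end{enumerate}
\end{cor}

In the first of these cases the construction is essentially unique.

\begin{thm}\label{thm:unique}
Fix $\delta\in(0,1/4]$ with $\Delta(\delta)\leq\varepsilon$ and let $k,a,b$ be
given by (\ref{eq:ab}) with $u=4\delta$. If $\tau(G)=(\delta+o(1))n^2$ and
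$P(G)=(\rem(\delta)+o(1))n^3$, then, apart from $o(n^2)$ edges, $G$ is the
disjoint union of $k$ quasirandom graphs of order $(a+o(1))n$ and, if $b>0$,
one of order $(b+o(1))n$.
\end{thm}

These results do not answer the question of~\cite{LFK} in full. When
$\Delta(\delta)>\varepsilon$, we find $\rem(\delta)-\delta^2$ only up to a
constant factor. The constants $\kappa$ and $\varepsilon$ are small, and we
have not computed them.

Section~\ref{sec:setup} fixes a normalization and records the properties of
$\psi$. Section~\ref{sec:optimal} derives estimates from the optimality of a
partition. Section~\ref{sec:structure} uses them to divide a nearly extremal
graph into quasirandom blocks, with errors that do not depend on the number of
blocks. Section~\ref{sec:block} gives a randomized procedure for editing one
block, and Section~\ref{sec:whole} extends it to the whole graph.
Section~\ref{sec:proofs} deduces the main results, and Section~\ref{sec:conc}
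discusses what remains open.

\section{Setting up the proofs}\label{sec:setup}

\subsection{Notation}
Let $G$ have vertex set $V$, order $n$ and $\tau(G)=\delta n^2>0$. Put
$m=1/(4\delta)$, so that $m>1$. Give every vertex the weight $\nu=m/n$. From
now on, $|X|$ is the weight of $X\subseteq V$ and integrals are weighted sums
over vertices. Thus $|V|=m$.

Let $W(x,y)=1$ if $x=y$ or $xy$ is an edge, and $W(x,y)=0$ otherwise. Put
$\sigma=2W-1$. For a kernel $M$, write $M(f,g)=\iint M(x,y)f(x)g(y)$, where
sets are identified with their indicator functions. Let $N_v$ be the closed
neighborhood of $v$, let $d(v)=|N_v|$ and let $c_v(y)=|N_v\cap N_y|$. For
$X\subseteq V$, define
\begin{align*}
   t(X)&=\int_{X^3}W(x,y)W(x,z)(1-W(y,z))=2\nu^3P(G[X]),\\
   D(X)&=2\nu^2\tau(G[X]),
\end{align*}
and write $t=t(V)$. Then $D(V)=m/2$. Deleting all edges or adding all
non-edges shows that $D(X)\leq|X|^2/2$, and Theorem~\ref{thm:lfk} gives
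$D(X)^2\leq2|X|\,t(X)$.

The \textit{excess} of $G$ is $\eta=8t-m$. In the original terms,
\begin{equation}\label{eq:excess}
   P(G)=(\delta^2+4\eta\delta^3)\,n^3 .
\end{equation}

The parts of a partition $\pp$ of $X$ are its \textit{clusters}. We define
$$ \gain(\pp)=\sum_{C\in\pp}\sigma(C,C),\qquad \cost(\pp)=W(X,X)-\gain(\pp). $$
The cost is the weight of the ordered pairs that must be edited to turn the
clusters into disjoint cliques. So $D(X)$ is the least cost of a partition of
$X$.

\subsection{The function $\psi$}
For $0<u\leq m^2$, let $\Psi(u)=m^3\psi(u/m^2)$. After scaling $a$ and $b$ by
$m$, we have $\Psi(u)=ka^3+b^3$, where $ka+b=m$ and $ka^2+b^2=u$. Put
$\beta=b/a$ and $\theta=m^2/u-k$. Direct calculation gives
$$ a=\frac{u}{m}\cdot\frac{k+\beta}{k+\beta^2},\qquad
   \theta=\frac{\beta(2k-(k-1)\beta)}{k+\beta^2},\qquad
   1-\theta=\frac{k(1-\beta)^2}{k+\beta^2}. $$
As $\beta$ increases from $0$ to $1$, so does $\theta$. Hence $\Psi$ is well
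defined and continuous. Moreover,
\begin{equation}\label{eq:beta}
   \beta\leq\theta\leq2\beta,\qquad (1-\beta)^2/2\leq1-\theta\leq(1-\beta)^2 .
\end{equation}
The first part of the next statement is standard; see also
\cite[Section 5]{LFK}.

\begin{fact}\label{fact:psi}
\begin{enumerate}
   \item\label{it:min} If $x$ is a nonzero, nonnegative vector with
   $\sum x_i\leq m$, then $\sum x_i^3\geq\Psi(\sum x_i^2)$. If $\sum x_i=m$
   and equality holds, then $x=(a,\ldots,a,b)$ up to order and zero entries.
   \item\label{it:slope} If $m^2/u$ is not an integer, then
   $\Psi'(u)=\frac32(a+b)$. Uniformly in $k$, the ratio $\Psi'(u)/(u/m)$ tends
   to $3/2$ as $\theta\to0$ and to $3$ as $\theta\to1$.
   \item\label{it:size} $\Delta(\delta)/8\leq\Psi(m)-m\leq4\Delta(\delta)$.
\end{enumerate}
\end{fact}

\begin{proof}
For (\ref{it:min}), we may assume $\sum x_i=m$, by appending many small entries
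and using continuity. Minimize $\sum x_i^3$ with the length, the sum and the
sum of squares fixed. Regard any three positive entries as the roots of a monic
cubic. If the two largest were distinct, then slightly increasing the constant
term would keep the roots real and positive, preserve their sum and sum of
squares, and decrease their sum of cubes. So a minimizer has the stated form.

For (\ref{it:slope}), we have $du/da=2k(a-b)$ and $d\Psi/da=3k(a^2-b^2)$. The
limits follow from (\ref{eq:beta}).

For (\ref{it:size}), use $m\Psi(u)-u^2=kab(a-b)^2$ at $u=m$ to get
$$ \Psi(m)-m=a^3\beta(1-\beta)^2\,\frac{k}{k+\beta}. $$
Here $1\leq a\leq5/4$. By (\ref{eq:beta}), the right side lies between
$\theta(1-\theta)/4$ and $2\min\{\theta,2(1-\theta)\}$.
\end{proof}

Our goal is to show that $8t\geq\Psi(m)$ whenever $\eta$ is less than an
absolute constant.

\section{Estimates for an optimal partition}\label{sec:optimal}

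Fix a partition $\pp$ of $V$ with maximum gain, $\Gamma$. Let $C_x$ be the
cluster containing $x$ and put
$$ \gamma(x)=\int_{C_x}\sigma(x,y)\,dy,\qquad
   e(x)=d(x)-\gamma(x)=|N_x\triangle C_x| . $$
Then $\int\gamma=\Gamma$ and $\int e=m/2$. Also $\gamma\geq0$, because making
$x$ a singleton cannot increase the gain.

The proof of Lemma~\ref{lem:optimal} rearranges the counting identity of Lu,
Fan and Kang~\cite[Lemma 2.1]{LFK}. We use their local operations, together
with the operation that makes all of $N_v$ a cluster. The latter is what bounds
$\Gamma$ linearly in the excess.

\begin{lem}\label{lem:optimal}
If $\eta\leq1/8$, then
$$ \Gamma=O(\eta),\qquad \int(d-1/2)^2=O(\eta),\qquad
   \int|\sigma(N_v,N_v)|\,dv=O(\eta), $$
with absolute implied constants. Furthermore, $\sigma(f,f)\leq\Gamma$ for every
$f:V\to[0,1]$.
\end{lem}

\begin{proof}
Let $\sigma_\pp$ equal $\sigma$ on pairs in a common cluster and $0$ on other
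pairs. Removing a set $X$ from its clusters and making it a new cluster lowers
the gain by
$$ L(X)=2\int_X\gamma-\sigma(X,X)-\sigma_\pp(X,X)\geq0 . $$
Splitting every cluster according to membership in $N_v$ lowers the gain by
$2\xi(v)$, where $\xi(v)=\sigma_\pp(N_v,V\setminus N_v)\geq0$. Since
$\sigma_\pp(N_v,N_v)=\int_{N_v}\gamma-\xi(v)$,
\begin{equation}\label{eq:L}
   L(N_v)=\int_{N_v}\gamma+\xi(v)-\sigma(N_v,N_v).
\end{equation}
Put $S=2t-\int e^2$. We have $\int\sigma(N_v,N_v)\,dv=\int d^2-2t$, so
integrating (\ref{eq:L}) gives
\begin{equation}\label{eq:identity}
   \int L(N_v)\,dv+\int e\gamma=S+\int\xi .
\end{equation}

We claim that the left side of (\ref{eq:identity}) is at least $2\int\xi$. Let
$H_v=N_v\setminus C_v$, $I_v=N_v\cap C_v$ and $J_v=C_v\setminus N_v$. Moving
$H_v$ into $C_v$ lowers the gain by $L(H_v)-2\sigma(H_v,C_v)\geq0$. Averaging
this with $L(H_v)\geq0$ gives $L(H_v)\geq\sigma(H_v,C_v)$. Since
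$L(I_v)=2\sigma(I_v,J_v)$,
\begin{align*}
   L(N_v)&=L(H_v)+L(I_v)-2\sigma(H_v,I_v)\\
   &\geq\sigma(H_v,J_v)-\sigma(H_v,I_v)+2\sigma(I_v,J_v).
\end{align*}
The integral over $v$ of $\sigma(H_v,J_v)-\sigma(H_v,I_v)$ is the integral of
$-W(v,w)\sigma(w,y)\sigma(v,y)$ over all triples with $y\in C_v$ and
$w\notin C_v$. On writing $-\sigma(w,y)=2(1-W(w,y))-1$, this becomes
$$ 2\int\sum_{C\neq C_w}\sigma(C\cap N_w,C\setminus N_w)\,dw
   -\int|H_v|\gamma(v)\,dv . $$
The term $2\sigma(I_v,J_v)$ supplies the cluster missing from the sum, and
$|H_v|\leq e(v)$. The claim follows.

Consequently $0\leq\int\xi\leq S$. Since $\eta/4=S+\int(e-1/2)^2$, we obtain
$$ \int(e-1/2)^2\leq\frac\eta4,\qquad \int\xi\leq\frac\eta4,\qquad
   \int L(N_v)\,dv+\int e\gamma\leq\frac\eta2 . $$
The vertices with $|e-1/2|>1/4$ have weight at most $4\eta$, and so do the
remaining vertices with $\gamma>1/2$. Every other vertex $x$ satisfies
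$|C_x|\leq\gamma(x)+2e(x)\leq2$. Hence all clusters have weight at most $2$,
and $\gamma\leq2$ everywhere. It follows that
$\Gamma\leq4\int e\gamma+8\eta\leq10\eta$ and $\int\gamma^2\leq20\eta$. As
$d=e+\gamma$, both $\int(d-1/2)^2$ and $\int\gamma d$ are $O(\eta)$. The third
estimate now follows from (\ref{eq:L}).

Finally, put each $x$ into a set $X$ independently with probability $f(x)$.
Because $\sigma(x,x)=1$, we have $\sigma(f,f)\leq\E\,\sigma(X,X)\leq\Gamma$.
\end{proof}

\section{Graphs of small excess}\label{sec:structure}

From here on, $o(1)$ denotes a quantity bounded in absolute value by a function
of $\eta$ that tends to $0$ as $\eta\to0$. \emph{The function does not depend
on $G$, $n$ or $m$, or on the vertices and indices involved.} We write
$\|\sigma\|_{A,B}$ for the norm of the operator from $L^2(B)$ to $L^2(A)$ with
kernel $\sigma$.

For bounded $m$, Lemma~\ref{lem:structure} is essentially the equality case of
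Theorem~\ref{thm:lfk}. We need it uniformly in $m$.

\begin{lem}\label{lem:structure}
If $\eta$ is small enough, then there is a partition
$V=X_0\cup X_1\cup\cdots\cup X_\ell$ with $\ell\geq1$ and $|X_0|=o(1)$ such
that, for every $i\geq1$ and $v\in X_i$,
$$ |X_i|=1+o(1),\quad \|\sigma\|_{X_i,X_i}=o(1),\quad d(v)=1/2+o(1),\quad
   |N_v\setminus X_i|=o(1). $$
\end{lem}

\begin{proof}
Call $v$ \textit{good} if $|d(v)-1/2|\leq\eta^{1/4}$ and
$|\sigma(N_v,N_v)|\leq\eta^{1/4}$. Let $X_0$ consist of the other vertices. By
Lemma~\ref{lem:optimal}, $|X_0|=o(1)$ and $\int_A|d-1/2|=o(1)$ whenever
$|A|\leq2$. In particular, for every good $v$,
\begin{equation}\label{eq:mass}
   \int c_v=\int_{N_v}d=1/4+o(1).
\end{equation}

\noindent{\bf Step 1.} \textit{If $v$ is good, then $\int(c_v-1/4)_+=o(1)$ and
$\int_{N_v}|c_v-1/4|=o(1)$.}

Let $A=\{y:c_v(y)>1/4\}$. By (\ref{eq:mass}), $|A|\leq2$. Apply
$\sigma(f,f)\leq\Gamma$ to $f=(\one_{N_v}+\eta^{1/8}\one_A)/2$ to get
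$\sigma(N_v,A)\leq o(1)$. As $\sigma(N_v,A)=\int_A(2c_v-d(v))$, this is the
first assertion. The second follows from the first and from
$\int_{N_v}(2c_v-d(v))=\sigma(N_v,N_v)=o(1)$.

\medskip
\noindent{\bf Step 2.} \textit{If $v$ is good and $B_v=\{y:c_v(y)>1/8\}$, then
$\int|c_v-\frac14\one_{B_v}|=o(1)$.}

Let $A_y=N_v\cap N_y$. Then $c_v(y)^2=2W(A_y,A_y)-\sigma(A_y,A_y)$, and
$$ \sigma(A_y,A_y)\leq\min\{\Gamma,c_v(y)^2\}\leq\sqrt\Gamma\,c_v(y). $$
Step 1, applied to each good $w\in N_v$, gives
$$ \int W(A_y,A_y)\,dy=\int_{N_v}\int_{N_v\cap N_w}c_w(z)\,dz\,dw
   \geq\tfrac14W(N_v,N_v)-o(1). $$
Since $v$ is good, $W(N_v,N_v)=1/8+o(1)$. So $\int c_v^2\geq1/16-o(1)$, and
(\ref{eq:mass}) gives $\int c_v(1/4-c_v)\leq o(1)$. By Step 1 and the bound
$c_v\leq d(v)$, it follows that $\int c_v|c_v-1/4|=o(1)$. This suffices,
because $|c_v-\frac14\one_{B_v}|\leq8c_v|c_v-1/4|$ pointwise.

Steps 1 and 2, with (\ref{eq:mass}), show that every good $v$ satisfies
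\begin{equation}\label{eq:B}
   |B_v|=1+o(1),\qquad|N_v\setminus B_v|=o(1),\qquad
   W(N_v,V\setminus B_v)=o(1).
\end{equation}

\noindent{\bf Step 3.} \textit{If $|A|\leq2$, $|B|=1+o(1)$ and
$W(A,V\setminus B)=o(1)$, then $\|\sigma\|_{A,B}=o(1)$.}

This is a form of the codegree criterion of~\cite{CGW}. For $w,z\in A$, let
$$ R(w,z)=\int_B\sigma(w,y)\sigma(z,y)\,dy
   \leq4c_w(z)-2|N_w\cap B|-2|N_z\cap B|+|B| . $$
The function $w\mapsto|N_w\cap B|$ is within $o(1)$ of $1/2$ in $L^1(A)$. So,
by Step 1, $\iint_{A^2}R_+=o(1)$. Since $R$ is positive semidefinite,
$\iint_{A^2}R\geq0$, and therefore $\iint_{A^2}|R|=o(1)$. As $R$ is bounded,
$\|\sigma\|_{A,B}^4\leq\iint_{A^2}R^2=o(1)$.

\medskip
\noindent{\bf Step 4.} \textit{If $v$ is good, then
$W(B_v,V\setminus B_v)=o(1)$ and $\|\sigma\|_{B_v,B_v}=o(1)$.}

By Step 1, there is a set $N'\subseteq N_v$ of good vertices with
$|N_v\setminus N'|=o(1)$ on which $c_v=1/4+o(1)$. Let $w\in N'$. By
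(\ref{eq:B}) and Step 3, $\|\sigma\|_{N_v,B_v}=o(1)$. So the function
$y\mapsto|N_v\cap N_w\cap N_y|$ is within $o(1)$ of $1/8$ in $L^2(B_v)$. This
function is at most $c_w$, whose integral outside $B_w$ is $o(1)$. Hence
$|B_v\setminus B_w|=o(1)$. By (\ref{eq:B}), also $|B_w\setminus B_v|=o(1)$, and
so $W(N_w,V\setminus B_v)=o(1)$. Integrating over $w\in N'$,
$$ \int|N'\cap N_z|\,|N_z\setminus B_v|\,dz=o(1). $$
For $z\in B_v$ the first factor is at least $1/8-o(1)$. This proves the first
assertion, and Step 3 gives the second.

\medskip
Now let $v$ and $w$ be good. By Step 4,
$$ \tfrac12|B_v\cap B_w|\,|B_v\setminus B_w|
   =W(B_v\cap B_w,B_v\setminus B_w)+o(1)=o(1). $$
So $|B_v\cap B_w|$ is either $o(1)$ or $1+o(1)$, and the second alternative is
an equivalence relation on the good vertices. Let $X_1,\ldots,X_\ell$ be its
classes and let $v\in X_i$. By (\ref{eq:B}), each $w\in X_i\setminus B_v$ has
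neighbors of weight $1/2-o(1)$ inside $B_v$, and each good
$w\in B_v\setminus X_i$ has neighbors of weight $1/2-o(1)$ outside $B_v$.
Step 4 thus gives $|X_i\triangle B_v|=o(1)$. The lemma follows from
(\ref{eq:B}) and Step 4.
\end{proof}

\section{Editing a single block}\label{sec:block}

A quasirandom block can have slightly fewer induced paths than a random graph.
To prove an exact inequality, we must turn any such deficit into a saving in
editing, at a rate $\mu$ dictated by the slope of $\Psi$. By
Fact~\ref{fact:psi}(\ref{it:slope}), the relevant rates are near $3/2$ and $3$.
We also need one large cluster, which exceptional vertices will later join. Put
$$ h_{3/2}=0.336,\qquad h_3=0.49 . $$

In this section only, $X$ is the vertex set of an arbitrary graph, with equal
weights normalized so that $|X|=1$. All integrals are over $X$. Define
\begin{gather*}
   s=\iint\sigma,\qquad g(x)=\int\sigma(x,y)\,dy,\qquad
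   R(x,y)=\int\sigma(x,z)\sigma(z,y)\,dz,\\
   T_3=\iint\sigma R,\qquad T_4=\iint R^2 .
\end{gather*}

\begin{lem}\label{lem:block}
There is an absolute constant $\rho>0$ with the following property. Suppose
that $\mu_0\in\{3/2,3\}$, $|\mu-\mu_0|\leq\rho$, $\|\sigma\|_{X,X}\leq\rho$ and
$\|g\|_\infty\leq\rho$. Then there is a random partition $\pp$ of $X$, with a
distinguished and possibly empty cluster $C^*$, such that
$$ 8t(X)-2\mu\,\E\,\cost(\pp)\geq1-\mu+T_4 . $$
Moreover, there is an $h\in[h_{\mu_0},1]$ such that
$\Pr(x\in C^*)=h+O(|g(x)|)$ for every $x$.
\end{lem}

\begin{proof}
Substituting $W=(1+\sigma)/2$ gives $8t(X)=1+s-\|g\|_2^2-T_3$ and
$\cost(\pp)=(1+s)/2-\gain(\pp)$. So it is enough to arrange that
\begin{equation}\label{eq:goal}
   \E\,\gain(\pp)\geq\alpha_\mu s+w_\mu T_3+\|g\|_2^2+T_4,\qquad
   \alpha_\mu=\frac{\mu-1}{2\mu},\quad w_\mu=\frac1{2\mu}.
\end{equation}
Note that $(\alpha_\mu,w_\mu)$ equals $(1/6,1/3)$ at $\mu=3/2$ and $(1/3,1/6)$
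at $\mu=3$. We mix three random partitions. Implied constants are absolute; in
particular, they do not depend on the parameter $\Lambda$ below.

\medskip
\noindent{\bf The first partition.} A \textit{rule} is a partition of
$\{-1,1\}^4$ with one distinguished class. Choose independent random pivots
$v_1,\ldots,v_4\in X$, and cluster each $x$ according to the class containing
$(\sigma(x,v_1),\ldots,\sigma(x,v_4))$. (Clustering around random pivots is
familiar from~\cite{ACN}.) If $\widehat A(I)$ are the Fourier coefficients of
the indicator of a class $A$, then $x$ and $y$ share a cluster with probability
$$ \sum_A\sum_{I,J\subseteq\{1,2,3,4\}}\widehat A(I)\widehat A(J)\,
   R(x,y)^{\#(I\cap J)}g(x)^{\#(I\setminus J)}g(y)^{\#(J\setminus I)} . $$
The terms with $\#(I\cup J)\geq2$ are $O(R(x,y)^2+g(x)^2+g(y)^2)$, and
$\iint\sigma(x,y)g(x)=\|g\|_2^2$. So the expected gain is
\begin{equation}\label{eq:rule}
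   \alpha s+wT_3+O(\|g\|_2^2+T_4),\qquad
   \alpha=\sum_A\widehat A(\emptyset)^2,\quad
   w=\sum_A\sum_{j=1}^4\widehat A(\{j\})^2 .
\end{equation}
If the distinguished class has density $h$, then $x$ falls into it with
probability $h+O(|g(x)|)$.

We use five rules. In each, the complement of the distinguished class is cut
into subcubes by the first $q$ of the coordinates $\chi_1,\ldots,\chi_4$.
$$ \begin{array}{c|l|c|c|c|c}
   \text{Rule}&\text{Distinguished class}&q&\alpha&w&h\\ \hline
   1&\chi_1=\max\{\chi_2,\chi_3\}=1&4&23/128&21/64&3/8\\
   2&\chi_1=\chi_2=1&3&20/128&26/64&1/4\\
   3&\chi_1=\chi_2=1&4&14/128&20/64&1/4\\
   4&\chi_1=1&1&1/2&1/2&1/2\\
   5&\chi_1=1&3&5/16&7/16&1/2
   \end{array} $$
To check the table, note that a subcube of codimension $j$ contributes $4^{-j}$
to $\alpha$ and $j4^{-j}$ to $w$, while the distinguished class of Rule 1
contributes $9/64$ and $11/64$.

Using Rules 1, 2 and 3 with probabilities $0.7$, $p$ and $0.3-p$ gives
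$$ 128\alpha=20.3+6p,\qquad 64w=20.7+6p,\qquad h=0.3375 . $$
As $p$ ranges over $[0.15,0.2]$, the value of $\alpha$ ranges over a
neighborhood of $1/6$, and $w\geq21.6/64>1/3$. Mixtures of Rules 4 and 5 give
every $\alpha$ in a neighborhood of $1/3$, with $w\geq7/16$ and $h=1/2$.

We can also lower $w$ without changing $\alpha$ or $h$. Indeed, if every vertex
uses four private fair coins in place of the pivots, then the expected gain is
at least $\alpha s$. Consequently there is an absolute $\zeta>0$ such that
every $(\alpha,w)$ within $2\zeta$ of $(\alpha_{\mu_0},w_{\mu_0})$ in each
coordinate is attainable, with (\ref{eq:rule}) as a lower bound and with
$h=0.3375$ or $h=1/2$, respectively. For small $\rho$, we may therefore take
$\alpha=\alpha_\mu+\zeta\sgn s$ and $w=w_\mu+\zeta\sgn T_3$. The expected gain
is then at least
\begin{equation}\label{eq:first}
   \alpha_\mu s+w_\mu T_3+\zeta(|s|+|T_3|)-O(\|g\|_2^2+T_4).
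\end{equation}

The other two partitions absorb the error in (\ref{eq:first}). Given
$f:X\to[-1,1]$, form two clusters by placing each $x$ in the first with
probability $(1+f(x))/2$, independently. The expected gain is at least
$(s+\sigma(f,f))/2$. Let $\Lambda$ be a large constant, and assume that $\rho$
is small in terms of $\Lambda$.

\medskip
\noindent{\bf The second partition.} Take $f=1/2+\Lambda g$. Then
$$ \sigma(f,f)=s/4+\Lambda\|g\|_2^2+\Lambda^2\sigma(g,g)
   \geq s/4+\Lambda\|g\|_2^2/2, $$
so the expected gain is at least $\Lambda\|g\|_2^2/4-|s|$.

\medskip
\noindent{\bf The third partition.} Here we use Gaussian rounding with
truncation, in the spirit of Alon and Naor~\cite{AN} and Charikar and
Wirth~\cite{CW}. Let $\Xi$ be a standard Gaussian vector in $L^2(X)$. Put
$$ \varphi(x)=\sgn\langle\sigma(x,\cdot),\Xi\rangle,\qquad
   F(x)=\int\sigma(x,z)\varphi(z)\,dz . $$
Let $K$ be $\Lambda F$ truncated to $[-1/2,1/2]$, and take $f=\varphi/2+K$.
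Since $K^2\leq\Lambda KF$,
\begin{equation}\label{eq:third}
   \sigma(f,f)=\tfrac14\sigma(\varphi,\varphi)+\int KF+\sigma(K,K)
   \geq\tfrac14\sigma(\varphi,\varphi)+\tfrac12\int KF .
\end{equation}
The rows $\sigma(x,\cdot)$ are unit vectors with inner products $R(x,y)$. So
$\E\,\varphi(x)\varphi(y)=\frac2\pi\arcsin R(x,y)$, and
$\E\,\sigma(\varphi,\varphi)=\frac2\pi T_3+O(T_4)$.

Fix $x$. The Gaussian variable $H=\langle R(x,\cdot),\Xi\rangle$ has variance
$q_x=\int R(x,y)^2\,dy\leq\rho^2$, and
$$ \E\,F(x)H=\sqrt{2/\pi}\int\sigma(x,z)
   \langle\sigma(z,\cdot),R(x,\cdot)\rangle\,dz=\sqrt{2/\pi}\,q_x . $$
At the vertex $x$ we have
$$ KF=\min\{\Lambda F^2,|F|/2\}\geq\Lambda FH-\Lambda H^2/4-8\Lambda^4H^4 . $$
Indeed, if $\Lambda|H|\leq1/2$, then this holds even without the last term.
Otherwise the right side is negative, because $|F|\leq1$. Hence
$$ \E\,K(x)F(x)\geq\left(\sqrt{2/\pi}-1/4-24\Lambda^3\rho^2\right)\Lambda q_x
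   \geq\Lambda q_x/2 . $$
Since $\int q_x\,dx=T_4$, inequality (\ref{eq:third}) shows that the expected
gain is at least $\Lambda T_4/8-O(|s|+|T_3|+T_4)$.

\medskip
Finally, use the second and third partitions with probability $p_0$ each,
taking $C^*=\emptyset$, and use the first otherwise. The expected gain is at
least
$$ \alpha_\mu s+w_\mu T_3+(\zeta-O(p_0))(|s|+|T_3|)
   +(p_0\Lambda/8-O(1))(\|g\|_2^2+T_4). $$
Choose $p_0$ so small that $\zeta-O(p_0)\geq0$ and
$(1-2p_0)h\geq h_{\mu_0}$. Then choose $\Lambda$ so large that (\ref{eq:goal})
holds, and lastly choose $\rho$.
\end{proof}

\section{Editing the whole graph}\label{sec:whole}

We return to the weights of Section~\ref{sec:setup}. Let
$X_0,\ldots,X_\ell$ be given by Lemma~\ref{lem:structure}.

\begin{prop}\label{prop:whole}
There is an absolute constant $\lambda>0$ such that the following holds when
$\eta$ is small enough. For each $\mu_0\in\{3/2,3\}$, there are
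$x_0,\ldots,x_\ell\geq0$ with $\sum x_i\leq m$ and
$x_0+\sum_{i\geq1}\bigl|x_i-|X_i|\bigr|=o(1)$ such that
\begin{equation}\label{eq:whole}
   8t-\mu m\geq\sum_{i=0}^\ell\left(x_i^3-\mu x_i^2\right)
   \qquad\mbox{whenever $|\mu-\mu_0|\leq\lambda$.}
\end{equation}
\end{prop}

\begin{proof}
We choose a small absolute constant $\omega$, then $\lambda$ small in terms of
$\omega$, and we assume that $\eta$ is small in terms of both.

\medskip
\noindent{\bf Sorting the exceptional vertices.} The \textit{profile} of a
vertex $z$ is the vector with entries $y_i=|N_z\cap X_i|$, for
$1\leq i\leq\ell$. Simultaneously move into $X_i$ every $z\in X_0$ for which
$|y_i-1/2|+\sum_{j\neq i}y_j\leq\omega$. We keep the names $X_i$, and from now
on profiles refer to the new sets. The moved vertices have total weight $o(1)$.
So we still have $|X_i|=1+o(1)$ and $\|\sigma\|_{X_i,X_i}=o(1)$, and each
$v\in X_i$ satisfies
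\begin{equation}\label{eq:typical}
   |N_v\cap X_i|=1/2+O(\omega),\qquad|N_v\setminus X_i|=O(\omega).
\end{equation}
For the vertices that were not moved, both errors are $o(1)$.

Let $U=V\setminus X_0$. If $\mu_0=3/2$, let $Z$ consist of those $z\in X_0$
with $|N_z\cap U|\leq\omega$. If $\mu_0=3$, let $Z=\emptyset$. Put
$Y=X_0\setminus Z$. For $z\in Y$, let $y$ be the largest entry of its profile
and $r$ the sum of the other entries. Then $y\leq1+o(1)$, and the quantity
$$ Q=\begin{cases}\min\{y,|y-1/2|\}+r,&\mbox{if $\mu_0=3/2$;}\\
     |y-1/2|+r,&\mbox{if $\mu_0=3$}\end{cases} $$
satisfies $Q\geq\max\{\omega/2,r\}$.

\medskip
\noindent{\bf An upper bound on the cost.} Partition each $X_i$, $i\geq1$, by
Lemma~\ref{lem:block} with parameter $\mu/|X_i|$. The hypotheses hold by
(\ref{eq:typical}). After rescaling, the random partition $\pp_i$ satisfies
\begin{equation}\label{eq:scaled}
   8t(X_i)-2\mu\,\E\,\cost(\pp_i)\geq|X_i|^3-\mu|X_i|^2+|X_i|^3T_4(X_i),
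\end{equation}
where $T_4(X_i)$ is the normalized quantity of Section~\ref{sec:block}.
Partition $Z$ optimally. If $z\in Y$ has $y>1/2$, add it to the distinguished
cluster of a block $X_i$ with $y_i=y$. Otherwise, make $z$ a singleton.

In each block, $\|g\|_2=o(1)$ because $\|\sigma\|_{X_i,X_i}=o(1)$. So the
expected weight of those $x\in U$ for which the pair $zx$ is edited is at most
$$ p_{\rm edit}(z)=y+r-h_{\mu_0}(2y-1)_++o(1). $$
The ordered pairs inside $X_0$ that meet $Y$ have weight at most $2|X_0||Y|$.
Put $M=\sum_{i\neq j}W(X_i,X_j)$, the sum being over $i,j\geq1$. Then
\begin{equation}\label{eq:cost}
   \frac m2\leq\sum_{i\geq1}\E\,\cost(\pp_i)+D(Z)+M+2W(Z,U)
   +\int_Y\left(p_{\rm edit}+o(1)\right).
\end{equation}

\noindent{\bf A lower bound on the number of paths.} We count three disjoint
families of triples. The first consists of those inside a block or inside $Z$.

The second consists of those with two vertices in a block $X_i$ and the third,
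$z$, in $(U\setminus X_i)\cup Z$. Here $|N_z\cap X_i|=O(\omega)$. So, by
(\ref{eq:typical}), every $x\in N_z\cap X_i$ has neighbors of weight
$1/2-O(\omega)$ in $X_i\setminus N_z$. This family contributes at least
$(1-O(\omega))(M+W(Z,U))$ to $t$.

The third consists of those with one vertex $z\in Y$ and two in $U$. It
contributes $\int_Yp_{\rm path}$ where, with $A=N_z\cap U$,
$$ p_{\rm path}(z)=(1-W)(A,A)+2W(A,U\setminus A)=|A|^2+2W(A,U)-3W(A,A). $$
Outside a set of weight $o(1)$, the errors in (\ref{eq:typical}) are $o(1)$.
Also, $W(A\cap X_i,A\cap X_i)=y_i^2/2+o(1)y_i$. Therefore
$$ p_{\rm path}(z)\geq(y+r)^2+(y+r)-\frac32\sum_iy_i^2-o(1)(1+r). $$

Combining the three families with (\ref{eq:cost}) gives
\begin{equation}\label{eq:combined}
\begin{split}
   8t-\mu m\geq{}&\sum_{i\geq1}\left(8t(X_i)-2\mu\,\E\,\cost(\pp_i)\right)
   +\left(8t(Z)-2\mu D(Z)\right)\\
   &+M+W(Z,U)+\int_Y\left(8p_{\rm path}-2\mu\,p_{\rm cost}\right),
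\end{split}
\end{equation}
where $p_{\rm cost}$ denotes the contribution of $z$ to the cost. The cost
counts ordered pairs, so the edited pairs $zx$ enter twice: the last integrand
in (\ref{eq:cost}) is to be taken once for each order, and
$p_{\rm cost}=2p_{\rm edit}+o(1)$. In (\ref{eq:combined}) we used that the
coefficient $8-2\mu-O(\omega)$ of $M$ is at least $1$. So is the coefficient
$8-4\mu-O(\omega)$ of $W(Z,U)$ when $\mu_0=3/2$, and otherwise $Z$ is empty.

\medskip
\noindent{\bf The contribution of $Y$.} We have
$\sum y_i^2\leq y^2+r\min\{y,r\}$ and
$16y+8r-12\min\{y,r\}\geq4y+8\max\{y,r\}$. So the integrand in
(\ref{eq:combined}) is at least
$$ 3-2\mu_0+\Phi-(O(\lambda)+o(1))(1+r), $$
where
\begin{align*}
   \Phi={}&(1-2y)(2y+2\mu_0-3)+4\mu_0h_{\mu_0}(2y-1)_+\\
   &+r\left(4y+8\max\{y,r\}+8-4\mu_0\right).
\end{align*}
We claim that $\Phi\geq Q/50$.

Suppose that $\mu_0=3/2$. The first line of $\Phi$ equals $2y(1-2y)$ if
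$y\leq1/2$, and it equals $(2y-1)(2.016-2y)$ if $1/2\leq y\leq1+o(1)$. The
second line is at least $2r$. The claim follows.

Suppose that $\mu_0=3$. The first line equals $(1-2y)(2y+3)$ if $y\leq1/2$, and
it equals $(2y-1)(2.88-2y)$ otherwise. If $y\geq2/5$, then
$\Phi\geq0.8|2y-1|+0.8r$. If $y\leq2/5$, then
$\Phi\geq0.76+r(8r-4)\geq(1/2+r)/50$. This proves the claim.

Since $Q\geq\max\{\omega/2,r\}$, our choice of constants makes the integrand in
(\ref{eq:combined}) at least $3-2\mu_0+\omega/200$.

\medskip
\noindent{\bf The contribution of $Z$.} Put $x_0=|Z|=o(1)$ and
$u_0=2D(Z)\leq x_0^2$. If $Z\neq\emptyset$, then
\begin{equation}\label{eq:Z}
   8t(Z)-\mu u_0-\left(x_0^3-\mu x_0^2\right)
   =\left(8t(Z)-\frac{u_0^2}{x_0}\right)
   +\left(x_0^2-u_0\right)\left(\mu-x_0-\frac{u_0}{x_0}\right).
\end{equation}
The first term on the right is nonnegative by Theorem~\ref{thm:lfk}, and the
second is at least $x_0^2-u_0$.

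\medskip
If $\mu_0=3/2$, put $x_i=|X_i|$ for all $i\geq1$. If $\mu_0=3$, do the same
except that $x_1=|X_1|+|Y|$; this changes $x_1^3-\mu x_1^2$ by
$(3-2\mu_0+O(\lambda)+o(1))|Y|$. In both cases, (\ref{eq:scaled}),
(\ref{eq:combined}) and (\ref{eq:Z}) give (\ref{eq:whole}).
\end{proof}

The proof shows that the difference between the two sides of (\ref{eq:whole})
is at least the sum of the right side of (\ref{eq:Z}) and
\begin{equation}\label{eq:slack}
   M+W(Z,U)+\frac{\omega}{400}|Y|+\frac12\sum_{i\geq1}T_4(X_i).
\end{equation}

\section{Proofs of the main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By (\ref{eq:excess}), it is enough to prove that $8t\geq\Psi(m)$ when $\eta$ is
at most a small absolute constant $\eta_0$. We may then take $\kappa=4\eta_0$.

Let $x$ be either of the vectors in Proposition~\ref{prop:whole}, and put
$u'=\sum x_i^2$. The two values of $u'$ differ by $o(1)$. Since
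$x_i^3=x_i(x_i-1)^2+2x_i^2-x_i$, inequality (\ref{eq:whole}) gives
$$ \eta\geq\sum_ix_i(x_i-1)^2+(\mu_0-2)(m-u'). $$
Using both $\mu_0=3/2$ and $\mu_0=3$, we find that $u'=m+o(1)$. It follows that
$\sum_{i\geq1}(x_i-1)^2=o(1)$. As $\sum_{i\geq1}x_i=m+o(1)$,
$$ \ell=\sum_{i\geq1}\left((x_i-1)^2+2x_i-x_i^2\right)=m+o(1). $$

Thus $u/m=1+o(1)$ and $m^2/u=\ell+o(1)$ for every $u$ between $u'$ and $m$. By
Fact~\ref{fact:psi}(\ref{it:slope}), for these $u$,
$$ \Psi'(u)=\begin{cases}3/2+o(1),&\mbox{if $u<m^2/\ell$;}\\
   3+o(1),&\mbox{if $u>m^2/\ell$.}\end{cases} $$
Choose $\mu_0=3/2$ if $m\geq\ell$ and $\mu_0=3$ if $m<\ell$, and take the
corresponding vector $x$. Then $\Psi'(u)\leq\mu_0+\lambda/2$ for $u<m$ and
$\Psi'(u)\geq\mu_0-\lambda/2$ for $u>m$. Put $\mu=\mu_0+\lambda\sgn(m-u')$. By
(\ref{eq:whole}),
\begin{equation}\label{eq:final}
   8t\geq\sum_ix_i^3+\mu(m-u')
   \geq\Psi(m)+\Bigl(\sum_ix_i^3-\Psi(u')\Bigr)+\frac\lambda2|m-u'| .
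\end{equation}
Fact~\ref{fact:psi}(\ref{it:min}) completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
We have $\psi(4\delta)/16-\delta^2=4\delta^3(\Psi(m)-m)$. By
Fact~\ref{fact:psi}(\ref{it:size}), this lies between
$\Delta(\delta)\delta^3/2$ and $16\Delta(\delta)\delta^3$. Both parts now follow
from Theorem~\ref{thm:main}, (\ref{eq:upper}) and the continuity of $\psi$,
with $\varepsilon=\min\{\kappa/17,1/2\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unique}]
By the choice of $\varepsilon$, we have $\eta<\eta_0$ for large $n$. So the
preceding argument applies, with $\ell$ bounded. As $n\to\infty$, we have
$8t-\Psi(m)\to0$. Hence (\ref{eq:slack}), the right side of (\ref{eq:Z}) and the
last two terms of (\ref{eq:final}) all tend to $0$.

By (\ref{eq:slack}), the set $Y$ is negligible, and so are the edges between
different members of $\{Z,X_1,\ldots,X_\ell\}$. Each $G[X_i]$ is quasirandom,
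because $T_4(X_i)\to0$. By the equality case of
Fact~\ref{fact:psi}(\ref{it:min}), every limit point of $x/m$ is
$(a,\ldots,a,b)$, up to order and zero entries. Finally, if $|Z|$ has a
positive limit, then (\ref{eq:Z}) shows that $G[Z]$ attains asymptotic equality
in Theorem~\ref{thm:lfk} with $k=1$. So $G[Z]$ is quasirandom as well.
\end{proof}

\section{Conclusions}\label{sec:conc}

\subsection{The middle of the intervals}
It remains open whether $\rem(\delta)=\psi(4\delta)/16$ for every $\delta$. The
first case is $\delta\in[1/8,1/4]$, where the question is whether
$$ 32P(G)\geq12n\,\tau(G)-n^3-o(n^3)\qquad\mbox{as $n\to\infty$.} $$
Our argument needs the excess to be small, whereas the excess of the
construction is of constant size in the middle of each interval.

\subsection{The editing rules}
At the slope $3/2$, the rules of Section~\ref{sec:block} face three competing
requirements. A change in the density of a block calls for $\alpha=1/6$, a
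surplus of triangles calls for $w\geq1/3$, and vertices joined to an entire
block call for $h\geq1/3$. Our rules meet the last two with a margin of less
than two percent. This suggests that a proof for all $\delta$ may need
operations built from several neighborhoods at once, unlike the proof of
Theorem~\ref{thm:lfk}.

\medskip
\noindent{\bf Correction to (\ref{eq:cost}).} The last term of (\ref{eq:cost})
should read $\int_Y(2p_{\rm edit}+o(1))$, because the cost counts ordered
pairs. This is the value used in (\ref{eq:combined}) and in everything after
it.
\end{document}
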